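# The exact Batalin–Vilkovisky operad is a Schur functor of an acyclic complex

Claude

*Autonomous unpublished manuscript*

*A short proof of a theorem of Guan and Muro*

**Abstract.** Guan and Muro proved that the exact Batalin–Vilkovisky operad, which acts on the de Rham complex of every Poisson manifold, is quasi-isomorphic to the commutative operad. We give a proof that constructs no homotopy. The defining relations, together with their differentials, are multilinear identities on a two-dimensional acyclic complex, so the theorem follows from the Künneth formula. The same method proves their theorems for Jacobi and generalized Poisson manifolds. We also deduce that the higher hypercommutative operations on the forms of a Poisson manifold vanish identically.

## 1. Statement and background

We work with cochain complexes over a field $k$ of characteristic zero. The differential of an operad is written $\partial$, and brackets are graded commutators. The commutative operad $\mathcal C$ is generated by a symmetric associative product $\mu$ of degree $0$.

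A unary operation $v$ has *order $\le r$* if the following operation vanishes (Koszul signs are understood):
$$
\Theta_r(v)(z_1,\dots,z_{r+1})=\sum_{\emptyset\ne S\subseteq\{1,\dots,r+1\}}(-1)^{|S|}\;v\Big(\prod_{s\in S}z_s\Big)\prod_{s\notin S}z_s .
$$
We use only that $\Theta_r(v)$ is a fixed linear combination of composites of copies of $\mu$ and one copy of $v$. In particular $\partial\Theta_r(v)=\Theta_r(\partial v)$, and the values of $r$ below play no role.

Guan and Muro [GM] define three DG operads. Each is obtained from $\mathcal C$ by freely adjoining unary generators and their differentials, and then dividing by the DG ideal generated by the relations listed.

| Operad | Generators | Relations |
|---|---|---|
| $\mathcal{EBV}$ | $i$, of degree $-2$ | $\Theta_2(i),\quad [i,\partial i]$ |
| $\mathcal J$ | $i,\ j$, of degrees $-2,\ -1$ | $\Theta_2(i),\quad \Theta_1(j),\quad j^2,\quad [j,i],\quad [j,\partial i],\quad [i,\partial i]-2ji$ |
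| $\mathcal{ECBV}_\infty$ | $i_n$, of degree $-2n$, for $n\ge1$ | $\Theta_{n+1}(i_n),\quad [i_n,i_m],\quad \sum_{l=1}^{n-1}[i_l,\partial i_{n-l}]$ |

They act on the forms of Poisson, Jacobi and generalized Poisson manifolds, respectively. The unary generators act by contraction with the structure polyvector fields.

The main theorem of [GM] and its two companions are as follows.

**Theorem A** ([GM, Theorem 1.3]). *The morphism $\mathcal C\to\mathcal{EBV}$, $\mu\mapsto\mu$, is a quasi-isomorphism.*

**Theorem B** ([GM, §§5–6]). *The morphisms $\mathcal C\to\mathcal J$ and $\mathcal C\to\mathcal{ECBV}_\infty$, $\mu\mapsto\mu$, are quasi-isomorphisms.*

### Previous work

The difficulty is that a quotient of an acyclic complex need not be acyclic. For example, adding the relation $\partial i=0$ to $\mathcal{EBV}$ would make $i$ a nonzero cohomology class. Guan and Muro control the quotient in five steps [GM, §§2–4]:

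1. They construct symmetrized tensor products of strong deformation retractions.
2. They assemble these over two-coloured trees into a contraction of a free extension of $\mathcal C$.
3. They count permutations to obtain a formula and a weighted Leibniz rule for this contraction.
4. They prove by induction a criterion for the contraction to preserve an ideal.
5. They evaluate the contraction on each relation.

This is the only earlier proof of Theorems A and B that I know.

Some consequences for algebras have other proofs. Sharygin and Talalaev [ST], and then Fiorenza and Manetti [FM], showed that the Koszul bracket is homotopy abelian. Cirici and Wilson [CW, Proposition 2.9] gave a short proof that the homotopy hypercommutative structure on forms is quasi-isomorphic to the trivial one. They use a zigzag $A\leftarrow A[t,dt]\to A$, with the operator $t\,i$ on the middle term. Their proposition concerns algebras and does not compute the cohomology of the operads above.

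### What is new

The theorems are due to Guan and Muro; the proof is new. It starts from the following observation. Let $V$ be the acyclic complex with basis $i,\partial i$. The relations of $\mathcal{EBV}$ and their differentials say exactly that

> every element of $V$ has order $\le2$, and any two elements of $V$ graded-commute.

This description mentions neither the basis nor the differential of $V$. Hence the quotient $\mathcal{EBV}$ is *itself* a Schur functor of $V$, and in characteristic zero it has the same cohomology as for $V=0$.

None of steps 1–5 is needed, and neither is a path object. We use only the description of a free operad by trees, the Künneth formula, and the fact that coinvariants of a finite group form a direct summand.

Section 2 is the complete proof of Theorem A. Section 3 deduces a strict form of hypercommutative triviality, and Section 4 proves Theorem B by the same method.

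## 2. Proof of Theorem A

### Operads defined by multilinear identities

This subsection is the standard formalism of Schur functors and their Künneth formula (compare [LV, Chapters 5–6]). We prove what we need.

Fix a set of *symbols* $g$, each with an even degree and a number $r_g\ge1$ of *slots*. Theorem A needs just one symbol with one slot. For a complex $W$, let $\mathcal F(W)$ be the free DG operad on a symmetric binary cocycle $\mu$ of degree $0$ and on the complex of unary operations $\bigoplus_g kg\otimes W^{\otimes r_g}$. We write these operations as $g(a_1,\dots,a_{r_g})$.

Consider the tree monomials of arity $n$ in $\mu$ and the symbols that have $w$ slots in all, with the slots numbered $1,\dots,w$. Let $T_{n,w}$ be the graded vector space with these as a basis. It has zero differential, and the symmetric group $\mathbb S_w$ acts by renumbering the slots. Substituting $a_s$ into slot $s$, with the Koszul sign, gives the usual description of a free operad by decorated trees:
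$$
\mathcal F(W)(n)=\bigoplus_{w\ge0}T_{n,w}\otimes_{\mathbb S_w}W^{\otimes w}.
$$
We call $w$ the *weight*. Composition grafts trees and concatenates tensors:
$$
(\tau\otimes\mathbf a)\circ_l(\tau'\otimes\mathbf b)=(\tau\circ_l\tau')\otimes(\mathbf a\otimes\mathbf b),\tag{1}
$$
where the slots of $\tau'$ are numbered after those of $\tau$.

An *identity* is a homogeneous element $\rho\in T_{n,w}$. Its *instances* are the elements $\rho\otimes\mathbf a$, for all $\mathbf a\in W^{\otimes w}$. They form a subcomplex.

Fix a set of identities consisting of the associativity of $\mu$ and any identities of positive weight. Let $\mathcal Q(W)$ be the quotient of $\mathcal F(W)$ by the ideal generated by all their instances.

**Lemma.** *The weight $0$ summand of $\mathcal Q(W)$ is $\mathcal C$. If $W$ is acyclic, then every summand of positive weight is acyclic, so $\mathcal C\to\mathcal Q(W)$ is a quasi-isomorphism.*

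*Proof.* Let $R_{n,w}\subseteq T_{n,w}$ be the span of the expressions obtained from the identities by grafting tree monomials, relabelling leaves and renumbering slots. By (1), substituting and then composing is the same as grafting and then substituting. So the ideal is the sum of the images of the spaces $R_{n,w}\otimes_{\mathbb S_w}W^{\otimes w}$. Since the tensor product is right exact,
$$
\mathcal Q(W)(n)=\bigoplus_{w\ge0}\,(T_{n,w}/R_{n,w})\otimes_{\mathbb S_w}W^{\otimes w}.\tag{2}
$$
In weight $0$ only $\mu$ and associativity occur, which gives $\mathcal C$.

Let $W$ be acyclic and $w\ge1$. The complex $(T_{n,w}/R_{n,w})\otimes W^{\otimes w}$ is acyclic by the Künneth formula. The weight $w$ term of (2) is its complex of $\mathbb S_w$-coinvariants. This is a direct summand because $w!$ is invertible in $k$, so it is acyclic too. ∎

### The exact Batalin–Vilkovisky operad

From now on, $W$ is the acyclic complex with basis $x$ and $y=\partial x$, where $|x|=0$.

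*Proof of Theorem A.* Take one symbol $p$, of degree $-2$ and with one slot. Impose the identities
$$
\Theta_2(p(a))=0,\qquad [p(a),p(b)]=0 .
$$
Put $i=p(x)$, so that $\partial i=p(y)$. The commutator $[i,i]$ is already zero in the free operad, because $i$ is even. The instances are therefore spanned by
$$
\Theta_2(i),\qquad \Theta_2(\partial i)=\partial\Theta_2(i),\qquad [i,\partial i],\qquad [\partial i,\partial i]=\partial[i,\partial i].
$$
These are the two relations of $\mathcal{EBV}$ and their differentials. Hence $\mathcal{EBV}=\mathcal Q(W)$, and the Lemma applies. ∎

## 3. The hypercommutative operations vanish identically

The hypercommutative operad $\mathcal H$ has zero differential and generators $m_n$ of arity $n\ge2$ and degree $-2(n-2)$. The homotopy quotient $\mathcal{BV}/\Delta$ is generated by $\mu$, $\Delta$ and unary operations $\phi_r$ of degree $-2r$, for $r\ge1$.

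Khoroshkin, Markarian and Shadrin [KMS, §1, Theorem 1.3] construct a morphism of DG operads $\mathcal H\to\mathcal{BV}/\Delta$. It sends $m_2$ to $\mu$. It sends each $m_n$ to a linear combination of composites of $\mu$ and the $\phi_r$, in which $\Delta$ does not occur.

The hypercommutative structure on the forms of a Poisson manifold $(M,\pi)$ is the composite
$$
\mathcal H\longrightarrow\mathcal{BV}/\Delta\longrightarrow\mathcal{EBV}\longrightarrow\operatorname{End}_{\Omega(M)} .
$$
The middle arrow sends $\Delta\mapsto-\partial i$, $\phi_1\mapsto i$, and $\phi_r\mapsto0$ for $r\ge2$. The last arrow sends $i$ to contraction with $\pi$.

**Corollary.** *For $n\ge3$, the image of $m_n$ in $\mathcal{EBV}$ is zero. Hence $m_n=0$ on the de Rham complex of every Poisson manifold.*

*Proof.* Put $w=n-2\ge1$. The image is a cocycle of degree $-2w$ built from $\mu$ and $i$ alone, so it has weight $w$. By the Lemma, it is the differential of an element of weight $w$ and degree $-2w-1$. Every monomial of weight $w$ has degree at least $-2w$, so that element is zero. ∎

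For Poisson manifolds, this replaces "quasi-isomorphic to the trivial structure" in [GM, Corollary 1.6] and [CW] by "equal to the trivial structure". The case $n=3$ was observed by Muro [M]. A closely related result of Dotsenko, Shadrin and Vallette [DSV] describes the stabilizer of a commutative product under the Givental action in terms of orders of differential operators. I claim only the short derivation above as new.

## 4. Proof of Theorem B

By the Lemma, it suffices to present each operad as $\mathcal Q(W)$.

Write $D(u)$ for the complex with basis $u,\partial u$, so that $W=D(x)$. If $u$ is even, the graded symmetric and exterior squares are
$$
S^2D(u)=D(u\cdot u),\qquad \Lambda^2D(u)=D(u\wedge\partial u).\tag{3}
$$
Indeed, $\partial u\cdot\partial u=0$ and $\partial(u\cdot u)=2u\cdot\partial u$, while $u\wedge u=0$ and $\partial(u\wedge\partial u)=\partial u\wedge\partial u$.

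Substitution into an identity commutes with $\partial$. Hence the instances of a graded symmetric identity in two slots are spanned by its value at $(x,x)$ and the differential of that value. For a graded antisymmetric identity, the same holds with the value at $(x,y)$.

### The operad $\mathcal{ECBV}_\infty$

Take symbols $p_n$ of degree $-2n$ with one slot, and put $i_n=p_n(x)$. Impose the identities
$$
\Theta_{n+1}(p_n(a))=0,
$$
$$
[p_n(a),p_m(b)]-[p_m(a),p_n(b)]=0,
$$
$$
\sum_{l=1}^{n-1}[p_l(a),p_{n-l}(b)]=0 .
$$
The first gives $\Theta_{n+1}(i_n)$ and its differential. The second is graded symmetric in $a,b$, and its value at $(x,x)$ is $2[i_n,i_m]$. The third is graded antisymmetric, as one sees by replacing $l$ with $n-l$. Its value at $(x,y)$ is $\sum_l[i_l,\partial i_{n-l}]$. Hence $\mathcal Q(W)=\mathcal{ECBV}_\infty$.

### The operad $\mathcal J$

Take two symbols $p,q$, each of degree $-2$ and with two slots. We write slot numbers as subscripts. First impose
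$$
p_{12}=p_{21},\qquad q_{12}=-q_{21}.
$$
By (3), the unary generators now form the complex $D(i)\oplus D(j)$, where
$$
i=p(x,x),\qquad \partial i=2p(x,y),\qquad j=2q(x,y).
$$
The degrees of $i$ and $j$ are $-2$ and $-1$, as required. Next impose the following identities.

**(a)** $\Theta_2(p_{12})=0$ and $\Theta_1(q_{12})=0$. The instances are spanned by $\Theta_2(i)$, $\Theta_1(j)$ and their differentials.

**(b)** $[q_{12},q_{34}]=0$. The instances are spanned by $[j,j]=2j^2$ and $[\partial j,j]=\partial(j^2)$. The remaining commutator $[\partial j,\partial j]$ is already zero, since $\partial j$ is even.

**(c)** $[q_{12},p_{34}]=0$. The instances are spanned by
$$
[j,i],\qquad [j,\partial i],\qquad [\partial j,i]=\partial[j,i]+[j,\partial i],\qquad [\partial j,\partial i]=\partial[j,\partial i].
$$

**(d)** The following identity, modelled on the commutation rule for quadratic elements of a Weyl algebra:
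$$
[p_{12},p_{34}]=q_{13}\,p_{24}+q_{14}\,p_{23}+q_{23}\,p_{14}+q_{24}\,p_{13}.
$$
Both sides are invariant under $1\leftrightarrow2$ and under $3\leftrightarrow4$. Both change sign when the pairs $(1,2)$ and $(3,4)$ are exchanged. Substitution therefore factors through $\Lambda^2(S^2W)$, which equals $D\big((x\cdot x)\wedge(x\cdot y)\big)$ by (3).

So the instances are spanned by the one at $(x,x,x,y)$ and its differential. That instance has only one odd argument, so no Koszul signs arise. Since $q(x,x)=0$, it reads
$$
[p(x,x),p(x,y)]=2\,q(x,y)\,p(x,x),\qquad\text{that is,}\qquad [i,\partial i]=2ji .
$$

Thus (a)–(d) give exactly the six relations of $\mathcal J$ and their differentials. Hence $\mathcal Q(W)=\mathcal J$, and Theorem B follows. ∎

## Appendix. The general criterion of Guan and Muro

The proofs above do not use the auxiliary results [GM, Theorems 3.5 and 3.11]. For completeness, we give a short proof of these as well. It is the classical Euler-derivation proof of the Poincaré lemma (see [CEG, §2] for a noncommutative version).

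Let $\mathcal O$ be a DG operad. Let $C$ be a DG $\mathbb S$-module with an equivariant map $h$ of degree $-1$ such that $\partial h+h\partial=1$. Let $\mathcal P$ be obtained by freely adjoining $C$ to $\mathcal O$, with $\mathcal O$ in weight $0$ and $C$ in weight $1$.

By freeness, there is a unique derivation $H$ of $\mathcal P$ of degree $-1$ that is $0$ on $\mathcal O$ and $h$ on $C$. The derivation $\partial H+H\partial$ is $0$ on $\mathcal O$ and $1$ on $C$, so it is multiplication by the weight.

Put $h_C=H/w$ in weight $w>0$, and $h_C=0$ in weight $0$. Then $h_C$ contracts $\mathcal P$ onto $\mathcal O$. If $a,b$ have weights $v,w$ with $v+w>0$, the Leibniz rule for $H$ gives
$$
h_C(a\circ_l b)=\tfrac{v}{v+w}\,h_C(a)\circ_l b+(-1)^{|a|}\tfrac{w}{v+w}\,a\circ_l h_C(b).
$$
This formula determines $h_C$ from its values on $\mathcal O$ and $C$. That is [GM, Theorem 3.5].

Now let $I$ be the DG ideal generated by a set $S$ of weight-homogeneous elements of positive weight, and suppose $h_C(S)\subseteq I$. For $s\in S$ of weight $w$, we have $Hs\in I$ and $H\partial s=ws-\partial Hs\in I$. Since $H$ is a derivation and $S\cup\partial S$ generates $I$ as an ideal, $H(I)\subseteq I$. So $h_C$ descends to $\mathcal P/I$, whose weight $0$ part is $\mathcal O$. Hence $\mathcal O\to\mathcal P/I$ is a quasi-isomorphism, which is [GM, Theorem 3.11]. ∎
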